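\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Part #1: #2}\par\nopagebreak\smallskip}

\begin{document}

\title[Sharpening Gromov's cube inequality]{Sharpening Gromov's cube inequality on scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov's cube inequality bounds the infimum of the scalar curvature of a Riemannian $n$-cube in terms of the distances $\ell_1\le\dots\le\ell_n$ between its opposite faces. We prove a stronger inequality, with an explicit correction term, for all dimensions and all side lengths. We also determine the true order of the contribution of the longer sides. In terms of $L=\ell_2/\ell_1$, the cube inequality allows a contribution of order $L^{-2}$. We show that the optimal one is of order $L^{-2n/(n-4)}$ for $n\ge5$, is exponentially small for $n=4$, and vanishes for large $L$ when $n=3$.
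\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric on $I^n=[0,1]^n$ whose opposite faces $\partial_{i-}$ and $\partial_{i+}$ are at distance $\ell_i$. Gromov's cube inequality says that $\Sc_g\ge k>0$ implies
\begin{equation}\label{eq:gromov}
\sum_{i=1}^n\frac1{\ell_i^2}\ge\frac{kn}{4\pi^2(n-1)}.
\end{equation}
Gromov obtained it for $n\le8$ with $\mu$-bubbles \cite[Section 3.8]{Four}. Following work of Xie \cite{Xie}, it was established in every dimension by Wang, Xie and Yu \cite{WXY}, who also showed that it is strict under a condition on dihedral angles. Hirsch, Kazaras, Khuri and Zhang gave a spectral version \cite{HKKZ}. Recently Bi and Zhu \cite{BZ} (for $n\le13$) and Bi \cite{Bi} (for all $n$) extended \eqref{eq:gromov} to non-spin manifolds mapping to the cube, and to weighted scalar curvature. All these results have the same sum $\sum\ell_i^{-2}$.

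The constant in \eqref{eq:gromov} is optimal, but the standard examples showing this have $\ell_2,\dots,\ell_n\to\infty$. In this paper we study the optimal inequality for finite side lengths. Our first result improves \eqref{eq:gromov} for every cube.

\begin{theorem}\label{thm:A}
Let $n\ge2$ and $0<\ell_1\le\dots\le\ell_n$. Let $g$ be a Riemannian metric on $I^n$ with $\dist(\partial_{i-},\partial_{i+})\ge\ell_i$ for all $i$. If $\Sc_g\ge k>0$, then
\begin{equation}\label{eq:A}
\sum_{i=1}^n\frac1{\ell_i^2}-\frac{\ell_1^2}{3n(n-1)}\sum_{i<j}\frac1{\ell_i^2\ell_j^2}\ \ge\ \frac{kn}{4\pi^2(n-1)}.
\end{equation}
In particular,
\begin{equation}\label{eq:min}
\min_{1\le i\le n}\dist(\partial_{i-},\partial_{i+})\le2\pi\sqrt{\frac{n-1}k\Big(1-\frac1{6n}\Big)}.
\end{equation}
\end{theorem}

This implies both parts of \cite[Theorem 1.1]{WXY}, with no assumption on dihedral angles. The coefficient $\frac1{3n(n-1)}$ is optimal up to an absolute factor, and the factor $2\pi$ in \eqref{eq:min} is asymptotically optimal as $n\to\infty$ (see Remark \ref{rk:optimal}).

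The second result shows that $\sum\ell_i^{-2}$ is not even the right type of expression. Given $\ell=(\ell_1\le\dots\le\ell_n)$, let $K_n(\ell)$ be the supremum of $\inf\Sc_g$ over all metrics on $I^n$ with $\dist(\partial_{i-},\partial_{i+})\ge\ell_i$. Thus $k\le K_n(\ell)$ is the best possible cube inequality. Write
\[
K_n(\ell)=\frac{4\pi^2(n-1)}{n\,\ell_1^2}\big(1+\mathcal E_n(\ell)\big).
\]
The first factor is the bound in the band width inequality, so $\mathcal E_n(\ell)$ measures the contribution of the longer sides. Inequality \eqref{eq:gromov} says that $\mathcal E_n(\ell)\le\sum_{i\ge2}(\ell_1/\ell_i)^2$.

\begin{theorem}\label{thm:B}
For each $n\ge3$ there is a constant $C=C(n)$ such that the following hold for all $\ell$, where $L=\ell_2/\ell_1$.
\begin{enumerate}
\item If $n=3$, then $\mathcal E_3(\ell)=0$ whenever $L\ge C$.
\item If $n=4$, then $C^{-1}e^{-CL}\le\mathcal E_4(\ell)\le Ce^{-L/C}$.
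\item If $n\ge5$, then $C^{-1}L^{-\frac{2n}{n-4}}\le\mathcal E_n(\ell)\le CL^{-\frac{2n}{n-4}}$.
\end{enumerate}
\end{theorem}

Part (1) gives the exact optimal inequality on an open set of side lengths. If a $3$-cube has $\Sc_g\ge6$ and two of its widths exceed a universal constant, then the third is at most $2\pi/3$, with no error term. For $n=2$ and $\Sc_g\ge2$, the sharp bound $\min\ell_i\le\pi$ is an exercise in \cite[Section 3.8]{Four}, and we claim nothing new in that dimension. We do not determine the exact value of $K_n(\ell)$ when $n\ge3$ and the sides are comparable. For equal sides our bounds are
\begin{equation}\label{eq:equal}
n-2\sqrt n\le\frac{K_n(1,\dots,1)}{4\pi^2}\le(n-1)\Big(1-\frac1{6n}\Big).
\end{equation}

The proofs start from the Callias-type operator of \cite{WXY}, which builds on the work of Cecchini \cite{Cecchini} and Zeidler \cite{Zeidler}. Its potential is a section of a trivial bundle with the flat connection. We replace this connection by a curved one. Curved twisting bundles are familiar from \cite{GL,Llarull,Cecchini,CZ}, where they produce the index and their curvature is a cost. Here the connection leaves the index unchanged, and its curvature is used to cancel part of the derivative of the potential. For $n=3,4$ we also use the descent method of Schoen and Yau \cite{SY}. All our upper bounds are proved for spin manifolds that map to a box with nonzero degree.

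\section{Proof of the improved cube inequality}

In this section we prove Theorem \ref{thm:A}. Throughout the paper, $\beta=\frac n{n-1}$.

Let $M$ be an oriented Riemannian $d$-manifold without boundary, not necessarily complete. A \emph{box map of size} $(\ell_1,\dots,\ell_d)$ is a proper map $M\to\prod_i(-\ell_i/2,\ell_i/2)$ of nonzero degree whose components are $1$-Lipschitz. We orient $M$ so that the degree is positive. In the setting of Theorem \ref{thm:A}, the functions $\dist(\cdot,\partial_{i-})-\ell_i/2$ define a box map on an open subset of the interior of $I^n$. A box map can be made smooth after an arbitrarily small decrease of its size and a restriction to an open subset \cite{GW}.

Suppose $M$ is spin, and let $E$ be the spinor bundle of $TM\oplus\R^d$. It carries the skew-adjoint Clifford multiplication $c$ of $T^*M$. It also carries parallel self-adjoint operators $\hat e_1,\dots,\hat e_d$ with $\hat e_i^2=1$, which anticommute with each other and with every $c(\alpha)$, $\alpha\in T^*M$. Let $E^+$ be the $+1$-eigenbundle of $\prod_i(-c(e_i)\hat e_i)$, where $\{e_i\}$ is an oriented orthonormal frame. We write $\hat Y=\sum Y_i\hat e_i$ for $Y\in\R^d$. We extend $c$ to endomorphism-valued forms by $c(\omega\otimes T)=c(\omega)T$ and $c(\alpha\wedge\alpha')=\frac12[c(\alpha),c(\alpha')]$.

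Call a pair $(F,A)$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item $F\colon M\to[-\infty,\infty]^d$ is continuous, the set $\Omega=\{|F|<\infty\}$ is relatively compact, and $F\colon\Omega\to\R^d$ has positive degree.
\item Where $F_i$ is finite, it is locally Lipschitz and $|dF_i|\le F_i^2+C(1+|F_i|)$ for some constant $C$.
\item $A$ is a $1$-form with values in the real span of $\{\hat e_i\hat e_j\}_{i\ne j}$, and both $A$ and $dA$ are in $L^\infty_{\mathrm{loc}}$.
\end{itemize}
The next proposition is a variant of the standard Callias argument (cf.\ \cite{WXY,CZ,HKKZ}). We use it with $d=n$, where $u$ plays no role, and with $d=2$.

\begin{proposition}\label{prop:index}
Let $M$ be a Riemannian spin manifold of dimension $2\le d\le n$. Suppose that a smooth function $u>0$ and a constant $\Lambda$ satisfy
\[
\Sc^u:=\Sc-\frac{4(n-d)}{n-d+1}\,\frac{\Delta u}u\ge\frac{4\Lambda}\beta .
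\]
Then there is no admissible pair $(F,A)$ for which
\begin{equation}\label{eq:W}
\W=\Lambda+|F|^2+c\big(d\hat F+[A,\hat F]\big)+\beta\,c(dA+A\wedge A)
\end{equation}
is positive definite on $E^+$ almost everywhere in $\Omega$.
\end{proposition}

\begin{proof}
Suppose there is such a pair. Choose a compact smooth domain containing $\overline\Omega$ in its interior. Near its boundary, enlarge the metric to a product metric and cut off $A$ and $\log u$. Then attach a half-infinite cylinder. Truncate each $F_i$ at the values $\pm R$, and extend it to be constant along the rays of the cylinder. The bounds on $|dF_i|$ are preserved.

From now on, $\W$ denotes \eqref{eq:W} for the new data, with $\Lambda$ replaced by $\beta\Sc^u/4$. We have $dF_i=0$ almost everywhere on $\{|F_i|=R\}$. Hence, on this set,
\[
|F|^2-\sum_j|dF_j|\ge R^2-O(R),
\]
while the other terms of $\W$ are $O(R)$. These sets cover the complement of $\Omega$, and off them the data are unchanged. So for large $R$, the endomorphism $\W$ is positive definite on $E^+$ almost everywhere.

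Let $\nabla$ be the spin connection plus $A$, let $D$ be its Dirac operator, and set $B=D+\hat F$. By the last display, $B$ is invertible at infinity and hence Fredholm \cite{Anghel}. Its graded index does not change if we remove $A$, replace $F$ by a smooth approximation with nondegenerate zeros, and multiply $F$ by a large constant. The index then localizes at the zeros, and each zero contributes its sign, by the Bott--Dirac computation in \cite[Section 2]{WXY}. So the index equals $\deg F>0$, and there is a nonzero $\psi\in H^1(E^+)$ with $D\psi=-\hat F\psi$. Pairing this equation with $\hat F\psi$ gives
\begin{equation}\label{eq:pair}
\int\big\langle\big(2|F|^2+c(d\hat F+[A,\hat F])\big)\psi,\psi\big\rangle=0.
\end{equation}

At a given point, choose the frame so that $\nabla|\psi|$ is a multiple of $e_1$. Then $|\nabla|\psi||\le|\nabla_1\psi|$, and the Cauchy--Schwarz inequality yields
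\[
|\nabla\psi|^2-\frac{n-d}{n-d+1}\big|\nabla|\psi|\big|^2\ge\frac{|\nabla_1\psi|^2}{n-d+1}+\sum_{i=2}^d|\nabla_i\psi|^2\ge\frac1n|D\psi|^2 .
\]
We also have $\int u^{-1}\Delta u\,|\psi|^2\ge-\int|\nabla|\psi||^2$. The integrated Lichnerowicz formula holds for our $A$ by mollification, and it now gives
\[
\int|F|^2|\psi|^2=\int|D\psi|^2\ge\beta\int\Big\langle\Big(\frac{\Sc^u}4+c(dA+A\wedge A)\Big)\psi,\psi\Big\rangle .
\]
Together with \eqref{eq:pair}, this says that $\int\langle\W\psi,\psi\rangle\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By continuity, it suffices to prove \eqref{eq:A} when a spin $n$-manifold with $\Sc\ge k$ has a smooth box map $(x_1,\dots,x_n)$ whose size exceeds $\ell$ in each coordinate. Rescale so that $\ell_1=\pi$. Set $\Lambda=\beta k/4$ and
\[
\mu_i=\frac{\pi^2}{\ell_i^2}\le1,\qquad m_i=\frac{\mu_i}{\sqrt{2n}},\qquad s_i=\sum_{j\ne i}m_j,\qquad b_i=\frac{m_is_i}{n-1}\le\frac{\mu_i}4 .
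\]
Then \eqref{eq:A} reads $\Lambda\le\sum_i(\mu_i-b_i/3)$.

\proofpart{1}{The potential and the connection}

Let $\lambda_i$ and $\varphi_i>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\frac{d^2}{dx^2}+V_i$ on $(-\ell_i/2,\ell_i/2)$, where $V_i=\frac12b_i\mu_ix^2$. The test function $\cos(\sqrt{\mu_i}\,x)$ shows that
\[
\mu_i\le\lambda_i\le\mu_i+\frac{b_i}2\Big(\frac{\pi^2}{12}-\frac12\Big)\le\mu_i+\frac{b_i}6 .
\]
The odd function $P_i=-\varphi_i'/\varphi_i-b_ix/2$ satisfies
\begin{equation}\label{eq:riccati}
P_i'=\Big(P_i+\frac{b_ix}2\Big)^2+\lambda_i-\frac{b_i}2-V_i .
\end{equation}
Since $V_i\le\pi^2b_i/8<\mu_i/3$, we have $P_i'\ge\mu_i/2$. Hence $b_ixP_i\ge V_i\ge0$, and \eqref{eq:riccati} gives
\begin{equation}\label{eq:stiff}
P_i'-P_i^2\ge\tfrac78\mu_i .
\end{equation}
We regard $P_i$ and $V_i$ as functions of $x_i$. Put $\xi_i=m_ix_i$ and $\zeta_i=s_i\xi_i=(n-1)b_ix_i$, and define
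\[
F=P+\frac\beta2\,\zeta,\qquad A=\frac12\sum_{i\ne j}\xi_j\,d\xi_i\,\hat e_i\hat e_j ,
\]
with $F_i=\pm\infty$ where $\pm x_i\ge\ell_i/2$. This pair is admissible.

\proofpart{2}{The pointwise estimate}

Let $\sigma_{ij}=-c(dx_i)\hat e_j$. Fix a unit spinor $\psi$ at a point of $\Omega$, and write $\langle T\rangle=\langle T\psi,\psi\rangle$ and $N_i=1-\langle\sigma_{ii}\rangle\ge0$. Since $\|c(dx_i)\hat Y\|\le|Y|$ for all $Y$, we have $\sum_j\langle\sigma_{ij}\rangle^2\le1$. Therefore
\begin{equation}\label{eq:offdiag}
\sum_{j\ne i}\langle\sigma_{ij}\rangle^2\le2N_i .
\end{equation}
Set $Q=\sum_{i\ne j}m_i^2\xi_j^2$. From $m_i\le1/\sqrt{2n}$ we get $Q\le\frac{n-1}{2n}\sum_jb_j\mu_jx_j^2$, so that
\begin{equation}\label{eq:Q}
\frac{\beta+1}2\,Q\le\sum_jV_j .
\end{equation}

We now estimate the terms of \eqref{eq:W} in turn. First,
\begin{equation}\label{eq:t1}
\langle c(d\hat F)\rangle=-\sum_i\Big(P_i'+\frac\beta2m_is_i\Big)(1-N_i).
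\end{equation}
Second, for $i\ne j$ we have $c(dx_j\wedge dx_i)\hat e_i\hat e_j=\frac12(\sigma_{ii}\sigma_{jj}+\sigma_{jj}\sigma_{ii})$. Hence $2c(dA)=(\sum m_i\sigma_{ii})^2-\sum m_i^2\sigma_{ii}^2$. Using $\langle T^2\rangle\ge\langle T\rangle^2$ and $\sigma_{ii}^2\le1$, we obtain
\begin{equation}\label{eq:t2}
\langle c(dA)\rangle\ge\frac12\sum_im_is_i-\sum_im_i(m_i+s_i)N_i .
\end{equation}
Third, $c(A\wedge A)=c(A)^2+\sum_\nu A(e_\nu)^2$. Each $A(e_\nu)$ is a decomposable bivector, so
\[
-\sum_\nu A(e_\nu)^2=\frac14\sum_{i<j}|\xi_j\,d\xi_i-\xi_i\,d\xi_j|^2\le\frac Q2 .
\]
The operator $c(A)$ is self-adjoint, and $c(A)\hat\zeta+\hat\zeta c(A)=c([A,\hat\zeta])$. Expanding $(c(A)+\frac12\hat\zeta)^2\ge0$, we find
\begin{equation}\label{eq:t3}
c([A,\hat F])+\beta\,c(A\wedge A)\ge c([A,\hat P])-\frac\beta4|\zeta|^2-\frac\beta2Q .
\end{equation}
Finally, $c([A,\hat P])=-\sum_{i\ne j}m_i\xi_j(P_j\sigma_{ii}-P_i\sigma_{ij})$. By $\xi_jP_j\ge0$, \eqref{eq:offdiag} and the Cauchy--Schwarz inequality,
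\begin{equation}\label{eq:t4}
\langle c([A,\hat P])\rangle\ge-\sum_i\zeta_iP_i-\sum_iN_iP_i^2-\frac Q2 .
\end{equation}

Observe that
\[
F_i^2-\zeta_iP_i-\frac\beta4\zeta_i^2=P_i^2+b_ix_iP_i+\frac n4b_i^2x_i^2\ge\Big(P_i+\frac{b_ix_i}2\Big)^2 .
\]
Combining this with \eqref{eq:Q}--\eqref{eq:t4}, we arrive at
\begin{align*}
\langle\W\rangle\ge\Lambda&+\sum_i\Big[\Big(P_i+\frac{b_ix_i}2\Big)^2-P_i'-V_i\Big]\\
&+\sum_iN_i\Big[P_i'-P_i^2-\beta m_i\Big(m_i+\frac{s_i}2\Big)\Big].
\end{align*}
By \eqref{eq:riccati}, the first bracket equals $b_i/2-\lambda_i\ge b_i/3-\mu_i$. The second bracket is nonnegative by \eqref{eq:stiff}, because $\beta m_i(m_i+s_i/2)\le\frac{n+1}{4(n-1)}\mu_i\le\frac34\mu_i$. Thus
\[
\W\ge\Lambda-\sum_i(\mu_i-b_i/3),
\]
and Proposition \ref{prop:index} gives \eqref{eq:A}. To get \eqref{eq:min}, take all the $\ell_i$ equal to the smallest distance between opposite faces.
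\end{proof}

\begin{remark}\label{rk:optimal}
For a metric $g_0$ and a function $u>0$, one has the warped product formula
\begin{equation}\label{eq:warp}
\Sc\big(g_0+u^{4/(N+1)}g_{\R^N}\big)=\Sc(g_0)-\frac{4N}{N+1}\frac{\Delta u}u .
\end{equation}
As in \cite[Section 1]{Product}, let $g_0$ be a flat box with sides $\ell_1,\dots,\ell_m$, and let $u$ be the first Dirichlet eigenfunction of a slightly larger box. With $N=n-m$, and a large cube in $\R^N$, this gives
\begin{equation}\label{eq:lower}
K_n(\ell)\ge4\pi^2\,\frac{n-m}{n-m+1}\sum_{i=1}^m\frac1{\ell_i^2}\qquad(1\le m<n).
\end{equation}
The case $m=1$ shows that $\mathcal E_n\ge0$. The case $m=n-\lfloor\sqrt n\rfloor$ gives the lower bound in \eqref{eq:equal}. For $n\ge3$, take $m=2$, $\ell_1=\ell_2$ and $\ell_3\to\infty$. It follows that the coefficient $\frac1{3n(n-1)}$ in \eqref{eq:A} cannot be replaced by any number larger than $\frac2{(n-1)^2}$. The case $m=2$ also shows that $\mathcal E_3(\ell)>0$ for $L<\sqrt3$, so a threshold is needed in Theorem \ref{thm:B}(1).
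\end{remark}

\section{Proof of the optimal dependence on the longer sides}

In this section we prove Theorem \ref{thm:B}. Let $n\ge3$, and let $C$ denote positive constants depending only on $n$. Set
\[
p=\frac2\beta=2-\frac2n,\qquad J(\delta)=\int_0^1(\delta+x^2)^{1-p}\,dx .
\]
The three upper bounds all come from one estimate.

\begin{proposition}\label{prop:thin}
Let $0<\delta\le1$, and let $M$ be a spin $n$-manifold with $\Sc\ge4(1+\delta)/\beta$. If $M$ has a box map of size $(\ell_1,\dots,\ell_n)$ with $\ell_1>\pi$, then $\min_{i\ge2}\ell_i\le CJ(\delta)$.
\end{proposition}

\begin{proof}
We may assume that the box map is smooth. As in \cite{Metric}, we use the fact that a Euclidean $(n-1)$-cube contains a tubular neighborhood of a torus $\T^{n-2}$ whose width is proportional to the side of the cube. Restricting $M$ to the preimage of such a neighborhood, we obtain a proper Lipschitz map of nonzero degree
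\begin{equation}\label{eq:torus}
(t,y,\vartheta)\colon M\to(-\ell_1/2,\ell_1/2)\times(-R,R)\times\T^{n-2},
\end{equation}
where $|dt|\le1$, $|dy|\le1$ and $R=C^{-1}\min_{i\ge2}\ell_i$.

Let $R_0=J(\delta)/\kappa$, where $\kappa=\kappa(n)\in(0,\frac18)$ will be chosen small. Since $J(\delta)\ge\frac12$, it suffices to derive a contradiction from $R>R_0+20$. We shall apply Proposition \ref{prop:index} with $\Lambda=1+\delta$. The connection is designed so that the derivative of $F_2$ has to be paid for only in a thin layer where $F_1$ is large.

\proofpart{1}{The potential and the connection}

For $\rho\in(0,\pi)$ and $G\in[-1,1]$, write
\[
s=\pi-\rho,\qquad\eta=\delta+G^2,\qquad Z=s^{-2}(1+s/\eta)^{-11/10}.
\]
Let $\Theta(x)=\int_0^x(1+r)^{-11/10}dr$, so that $\Theta(x)\le\min(x,10)$. Fix a smooth nondecreasing function $\phi$ that equals $0$ on $[0,\pi/4]$ and $1$ on $[\pi/2,\pi]$. For a small absolute constant $\varepsilon>0$, define
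\[
f(\rho,G)=-\cot\rho+e,\qquad e=\varepsilon\,\eta\,\phi(\rho)\,\Theta(s/\eta)\csc^2\rho .
\]
Put $f=-\infty$ for $\rho\le0$ and $f=\infty$ for $\rho\ge\pi$. We denote partial derivatives by subscripts. Since $|e_\rho|\le C\varepsilon\csc^2\rho$ and $0\le\Theta-x\Theta'\le10$, we have for small $\varepsilon$
\begin{equation}\label{eq:fbounds}
0\le e\le\frac{C\min(s,\eta)}{s^2},\qquad f_\rho\ge\frac1{2s^2},\qquad|f_G|\le\frac{C\sqrt\eta}{s^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:room}
\mathcal Q:=1+\eta+f^2-f_\rho=\eta+e^2-\csc^2\rho\,(e\sin^2\rho)_\rho\ge\tfrac34\eta+\varepsilon\phi Z\ge\tfrac12\eta+\varepsilon Z .
\end{equation}
The last step uses that $Z\le\eta$ wherever $\phi\ne1$. We now fix $\varepsilon$.

In Parts 2 and 3 we shall choose a Lipschitz function $v(\rho,G)$ on $\{s\ge\eta/2\}$, independent of $\kappa$, such that
\begin{equation}\label{eq:v}
v(0,G)=0,\qquad0\le v\le Cs^{-p},\qquad|v_\rho|+|fv|\le Cs^{-p-1}.
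\end{equation}
Set $w=\chi(s/\eta)\,v$, where $\chi$ is a smooth cutoff equal to $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. Extend $w$ by zero to all $\rho\in\R$.

Let $G_0$ be the odd function that solves $G_0'=\kappa(\delta+G_0^2)^{p-1}$ on $[-R_0,R_0]$ and is constant on either side of this interval. By the definition of $R_0$, we have $G_0(\pm R_0)=\pm1$. Let $H$ be the odd function that vanishes on $[0,R_0+4]$, then solves $H'=\frac12(1+H)^2$ until it blows up at $R_0+6$, and equals $\infty$ afterwards.

Suppose we are given Lipschitz functions $\rho,q,y^*$ on a spin manifold such that
\begin{equation}\label{eq:triple}
|d\rho|\le1,\qquad|dy^*|\le1,\qquad\pm q\ge R_0\ \text{ wherever }\pm y^*>R_0+4 .
\end{equation}
We then define
\[
G=G_0(q),\qquad F_1=f(\rho,G),\qquad F_2=G+H(y^*),\qquad A=\tfrac12\,w\,dG\,\hat e_2\hat e_1 .
\]
Let $\W_0$ be the expression \eqref{eq:W} for the potential $(F_1,F_2)$. Our aim is to show that, almost everywhere on the set where $F_1$ and $F_2$ are finite,
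\begin{equation}\label{eq:goal}
\W_0\ge\tfrac12\varepsilon Z\quad\text{on }E^+ .
\end{equation}

Where $|y^*|>R_0+4$, we have $G=\pm1$, $A=0$ and $|dF_2|\le\frac12F_2^2$. Hence $\W_0\ge\mathcal Q+\frac12F_2^2-1\ge\mathcal Q-\frac12$, and \eqref{eq:goal} follows from \eqref{eq:room}.

Elsewhere $F_2=G$. With $\sigma=-c(d\rho)\hat e_1$ and $\tau=-c(dG)\hat e_2$, we compute
\begin{equation}\label{eq:W0}
\W_0=\mathcal Q+f_\rho(1-\sigma)-(1+fw)\tau+\frac{w_\rho}{2p}(\sigma\tau+\tau\sigma)+(f_G-Gw)\,c(dG)\hat e_1 .
\end{equation}
Let $\psi$ be a unit spinor and $r=|(1-\sigma)\psi|$. Then $\langle1-\sigma\rangle\ge r^2/2$, and $\frac12\langle\sigma\tau+\tau\sigma\rangle$ differs from $\langle\tau\rangle$ by at most $r|dG|$. Minimizing over $r$ and using $f_\rho\ge1/(2s^2)$, we get
\begin{equation}\label{eq:error}
\W_0\ge\mathcal Q-\Big(|f_G-Gw|+\Big|1+fw-\frac{w_\rho}p\Big|\Big)|dG|-s^2w_\rho^2\,|dG|^2 .
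\end{equation}
In particular, \eqref{eq:goal} holds where $dq=0$.

Consider next a point where $s\le\eta$ and $|dq|\le1$, so that $|dG|\le\kappa\eta^{p-1}$. As $w$ vanishes for $s\le\eta/2$, we have $1+|w|+|fw|+|w_\rho|\le C\eta^{-p-1}$. So the error terms in \eqref{eq:error} are at most $C\kappa s^{-2}\le C\kappa Z$. Hence \eqref{eq:goal} holds at such a point if $\kappa$ is small. We also have $|f_G||dG|\le\mathcal Q$ there, and so $|dF_1|\le F_1^2+3$.

In both applications below, $|dq|\le1$ almost everywhere on $\{s\le\eta\}$. Since $f_G$ is bounded on $\{s\ge\eta\}$, the gradient bounds required for admissibility then hold. It remains to prove \eqref{eq:goal} where $s>\eta$ and $F_2=G$. There $w=v$.

\proofpart{2}{The case $n\ge5$}

Take $\rho=t+\pi/2$, $q=y^*=y$ and
\[
v=p\,(\sin\rho)^{-p}\int_0^\rho(\sin x)^p\,dx .
\]
This function satisfies \eqref{eq:v} and $1+fv-v_\rho/p=ev$. By \eqref{eq:fbounds}, for $s>\eta$ the error terms in \eqref{eq:error} are at most
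\[
C\kappa s^{-2}\Big(\eta^{p-1/2}+(\eta/s)^p+(\eta/s)^{2p-2}\Big).
\]
Since $p\ge8/5$, all three exponents are at least $11/10$. So the error is at most $C\kappa Z$, and \eqref{eq:goal} holds for small $\kappa$.

Pass to the cover of $M$ induced by $\R^{n-2}\to\T^{n-2}$. Multiplying the lift of $\vartheta$ by a small constant gives $1$-Lipschitz functions $x_3,\dots,x_n$. For $j\ge3$ put $F_j=\lambda\tan(\lambda x_j)$, extended by $\pm\infty$. The pair $(F,A)$ is admissible. Since $A$ commutes with $\hat e_j$ for $j\ge3$, we have $\W\ge\W_0-(n-2)\lambda^2$. As $Z$ is bounded below by a positive constant, a small $\lambda>0$ contradicts Proposition \ref{prop:index}.

\proofpart{3}{The case $n=3,4$}

Now the error terms above are too large. We remove them by passing to a surface, where $q$ can be made constant along the gradient lines of $\rho$.

We use the following form of torical symmetrization; see \cite{SY}, \cite[Section 12]{GL} and \cite{Metric}. Let $Y$ be a closed oriented Riemannian $n$-manifold with $n\le7$, and let $Y\to\T^{n-2}$ be smooth. Then the homology class of a regular fiber is an integral combination of closed oriented surfaces $\Sigma\subset Y$. Each of them carries positive functions $u_1,\dots,u_{n-2}$ with
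\[
\Sc\Big(g_\Sigma+\sum_iu_i^2\,d\theta_i^2\Big)\ge\Sc_Y|_\Sigma .
\]
Replacing each $u_i$ by the geometric mean of the $u_i$ does not decrease the left side \cite[1.A]{Product}. By \eqref{eq:warp}, this gives $u>0$ on $\Sigma$ with $\Sc^u\ge\Sc_Y|_\Sigma$.

Apply this to the double of a large compact domain in $M$, with the metric smoothed near the seam and the map induced by $\vartheta$. The map \eqref{eq:torus} has nonzero degree. Hence, after slightly decreasing $\ell_1$ and $R$, an open subset of one of the surfaces has $(t,y)$ as a box map of size $(\ell_1,2R)$. We call this open surface $\Sigma$. It satisfies $\Sc^u\ge4(1+\delta)/\beta$.

\begin{claim}\label{claim}
There are an oriented compact quadrilateral $\Sigma'$ in a cover of $\Sigma$ and Lipschitz functions $\rho,q,y^*$ on $\Sigma'$ that satisfy \eqref{eq:triple} and the following.
\begin{enumerate}
\item[(a)] We have $\rho<0$ on one side, $\rho>\pi$ on the opposite side, and $\pm y^*>R_0+6$ on the other two sides respectively. The map $(\rho,y^*)$ has degree $+1$.
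\item[(b)] At almost every point with $dq\ne0$, either $s<\eta$ and $|dq|\le1$, or $s>\eta$ and $d\rho\wedge dq=|dq|\,\mathrm{vol}$.
\end{enumerate}
\end{claim}

Assume the claim for the moment. Let $v=\tan\rho$ for $\rho\le\pi/4$. For $\rho\ge\pi/4$, continue $v$ as the solution of
\[
v_\rho/p=(|f|+1)\,v+C_0s^{-2},
\]
where the constant $C_0$ is chosen so that $C_0s^{-2}\ge1+|f_G|$. In both ranges,
\begin{equation}\label{eq:super}
v_\rho/p\ge|1+fv|+|f_G-Gv| .
\end{equation}
For $\rho\ge\pi/4$ we have $|f|\le s^{-1}+C(1+\eta s^{-2})$, and therefore
\[
(s^pv)_\rho\le C(1+\eta s^{-2})\,s^pv+Cs^{p-2}.
\]
The integrals of $\eta s^{-2}$ and $s^{p-2}$ over $\eta/2\le s\le\pi$ are at most $C$, as $p>1$. Gronwall's inequality gives $v\le Cs^{-p}$, and \eqref{eq:v} follows.

At a point of the second kind in (b), the operator $\frac12(\sigma\tau+\tau\sigma)=c(d\rho\wedge dG)\hat e_2\hat e_1$ acts on $E^+$ as the scalar $|dG|$. So \eqref{eq:W0} and \eqref{eq:super} give $\W_0\ge\mathcal Q$ on $E^+$, however large $|dG|$ may be. Thus \eqref{eq:goal} holds almost everywhere. By (a), the pair $(F,A)$ is admissible on the interior of $\Sigma'$. This contradicts Proposition \ref{prop:index} with $d=2$.

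\proofpart{4}{Proof of Claim \ref{claim}}

\textbf{Step (1): the quadrilateral.} After a small perturbation, $0$ is a regular value of $t$, and $\pm(R-4)$ are regular values of $y$. Since the degree is nonzero, some component of $\{t=0\}$ is a line along which $y$ runs from $-R$ to $R$. Lift this line to the universal cover of its component of $\Sigma$. This cover is a plane, and we work in it from now on.

Let $U_\pm$ be the union of the noncompact components of $\{\pm y\ge R-4\}$. The line contains a compact arc $\alpha$ from $U_-$ to $U_+$ whose interior misses both sets. Fix $r$ with $\pi/2<r<\min(2,\ell_1/2)$. Along a path of length at most $r$ starting on $\alpha$, we have $|t|\le r$. Such a path either stays in one of the finitely many compact components of $\{|y|\ge R-4\}$ that meet $\alpha$, or stays in $\{|y|\le R-2\}$. By properness of the box map, the closed $r$-neighborhood of $\alpha$ is compact. Choose a smooth closed disc $N$ containing it.

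Extend $\alpha$ inside $U_\pm$ until it first meets $\partial N$, at points $b_\pm$, and call the extended path $\bar\alpha$. The points $b_\pm$ divide $\partial N$ into two arcs $\mathsf T$ and $\mathsf B$. Every path in $N$ from $\mathsf T$ to $\mathsf B$ meets $\bar\alpha$.

Call $a$ \emph{regular} if it is a regular value of both $y|_N$ and $y|_{\partial N}$. Choose $R_1\in(R_0+7,R_0+8)$ with $\pm R_1$ regular. For regular $a\in[-R_1,R_1]$, the set $\{y=a\}$ meets $\mathsf T$ in an odd number of points. So some component of it joins $\mathsf T$ to $\mathsf B$. Let $\gamma_a$ be the first such component, counted from $b_-$. If $a<a'$, the same parity argument on the $b_-$ side of $\gamma_{a'}$ shows that $\gamma_a$ lies on that side. Let $\Sigma'$ be the quadrilateral between $\gamma_{-R_1}$ and $\gamma_{R_1}$, and set
\[
\rho=\dist_N(\cdot,\mathsf T)-(r-\pi/2).
\]

Consider a path from $\mathsf B\cap\Sigma'$ to $\mathsf T$. If it meets $\alpha$, its length is at least $2r$. Otherwise it meets $\bar\alpha\setminus\alpha$, so it meets one of $\gamma_{\pm R_1}$ and has length at least $R-4-R_1>2r$. Hence $\rho\ge r+\pi/2>\pi$ on $\mathsf B\cap\Sigma'$, while $\rho<0$ on $\mathsf T$. Define
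\[
y^*(x)=\sup\{a:\gamma_a\text{ separates }x\text{ from }b_-\},\qquad\sup\emptyset=-R_1 .
\]
A path from $x$ to $x'$ meets $\gamma_a$ for every regular $a$ strictly between $y^*(x)$ and $y^*(x')$. So $y^*$ is $1$-Lipschitz. It equals $\pm R_1$ on $\gamma_{\pm R_1}$. Thus (a) holds for one of the two orientations, which we fix.

\textbf{Step (2): the function $q$.} Let $\Phi=\rho+\delta+G_0(y)^2$. Since $\kappa<\frac18$, the function $\Phi-\rho$ is $\frac12$-Lipschitz. We have $\Phi>\pi$ on $\mathsf B\cap\Sigma'$ and $\Phi<\pi$ on $\mathsf T$.

For regular $a\in[-R_0,R_0]$, define an arc $\Gamma_a$ as follows. Starting from $\mathsf B$, follow $\gamma_a$ up to the first point $x_a$ where $\Phi=\pi$. Then follow a shortest path from $x_a$ to $\mathsf T$. We call these the \emph{level part} and the \emph{geodesic part} of $\Gamma_a$. The geodesic part has length less than $2r<4$. It therefore lies in $\Sigma'\cap\{|y|<R_0+4,\ \rho<\pi\}$, and it is a geodesic that meets $\mathsf T$ orthogonally. Along it, $\Phi$ decreases at a rate of at least $\frac12$.

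The arcs $\Gamma_a$ are pairwise disjoint. Indeed, the level parts are disjoint and lie in $\{\Phi\ge\pi\}$, and the rest of each arc lies in $\{\Phi<\pi\}$. If two geodesic parts met, minimality would force one to contain the other. This is impossible, since they start at distinct points of $\{\Phi=\pi\}$. The $\Gamma_a$ are ordered like the $\gamma_a$, because they have the same endpoints on $\mathsf B$. Define
\[
q(x)=\sup\{a:\Gamma_a\text{ separates }x\text{ from }b_-\},\qquad\sup\emptyset=-R_0 .
\]
Then $q=a$ on $\Gamma_a$. No $\Gamma_a$ meets a $\gamma_{a'}$ with $|a'|>R_0+4$, so \eqref{eq:triple} holds. The argument used for $y^*$ shows that $|dq|\le1$ on $\{\Phi>\pi\}$.

We check that $q$ is Lipschitz. Let $x\in\Gamma_a$ and $x'\in\Gamma_{a'}$ be at a small distance $h$. If both lie on geodesic parts, move both away from $\mathsf T$ at unit speed until one reaches its level part. They follow gradient lines of $\rho$. This function is smooth near $\mathsf T\cap\Sigma'$ and locally semiconcave in the interior of $N$, hence uniformly semiconcave near $\Sigma'\cap\{\rho\le\pi\}$. So the distance between the two points stays below $C'h$, where $C'$ depends on the metric but not on $a$ and $a'$. Once one point lies on its level part, the other has $\Phi\ge\pi-\frac32C'h$, and so it is within $3C'h$ of its own level part. Since $y$ is $1$-Lipschitz, $|a-a'|\le4C'h$. This proves that $q$ is Lipschitz.

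\textbf{Step (3): property (b).} The set $\{\Phi=\pi\}$ is null, because $|d\Phi|\ge\frac12$ almost everywhere. Also, $dq=0$ almost everywhere on the preimage under $q$ of a null set. So at almost every point $x$ with $dq\ne0$, we have $\Phi(x)\ne\pi$ and $a=q(x)$ is regular. Such a point lies on $\Gamma_a$, for otherwise $q$ would have a local extremum at $x$.

If $x$ lies on the level part, then $y(x)=a$ and $\Phi(x)>\pi$. Hence $s<\eta$ and $|dq|\le1$. If $x$ lies on the geodesic part, then $\rho(x)<\rho(x_a)$, that is, $s>\eta$. Here $\nabla\rho$ is the unit tangent of $\Gamma_a$ pointing from $\mathsf T$ towards $\mathsf B$, and $\nabla q$ is normal to $\Gamma_a$ and points to the side of $b_+$. With the orientation fixed in Step (1), this means that $d\rho\wedge dq=|dq|\,\mathrm{vol}$. This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
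We treat the two directions separately.

\proofpart{1}{Upper bounds}

Write $\mathcal E=\mathcal E_n(\ell)$. By \eqref{eq:lower} and Theorem \ref{thm:A}, we have $0\le\mathcal E\le n-1$. Suppose $\mathcal E>0$, and put $\delta=\mathcal E/n$. Since $\delta<\mathcal E$, a suitably rescaled almost optimal metric satisfies the hypotheses of Proposition \ref{prop:thin}. Hence $L\le CJ(\delta)$. Now
\[
J(\delta)\le
\begin{cases}
3&\text{if }n=3,\\
\log(3/\sqrt\delta)&\text{if }n=4,\\
C\delta^{-\frac{n-4}{2n}}&\text{if }n\ge5 .
\end{cases}
\]
This proves (1) and the upper bounds in (2) and (3).

\proofpart{2}{Lower bounds}

Let $n\ge4$, and normalize $\ell_1=\pi$. Let $D>D_0$, where $D_0=D_0(n)$ is large. For $|y|\le D-D_0$, set
\[
u=\sqrt{D^2-y^2},\qquad h=-\frac{u''}u=\frac{D^2}{(D^2-y^2)^2}.
\]
Then $D^{-2}\le h\le D_0^{-2}$ and $h\ge\frac14(D-|y|)^{-2}$. Also $|u'/u|\le h^{1/2}$, $|h'|\le Ch^{3/2}$ and $|h''|\le Ch^2$. By \eqref{eq:warp}, the metric $g_0=dy^2+u^{4/(n-1)}g_{\R^{n-2}}$ has scalar curvature $\frac{4(n-2)}{n-1}h\ge\frac83h$. Moreover $|\Delta_{g_0}h|\le Ch^2$. Consider
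\[
g=(1+h/4)^2\,dt^2+(\cos t)^{4/n}g_0,\qquad z=(1+h/8)\,t .
\]
Our cube is the product of $\{|z|\le\pi/2,\ |y|\le D-D_0\}$ with a large cube in $\R^{n-2}$. On it, $\cos t\ge h/C$. For large $D_0$ we have
\[
\Sc_g=\frac{4/\beta}{(1+h/4)^2}+(\cos t)^{-4/n}\Big(\Sc_{g_0}-\frac{2\Delta_{g_0}h}{4+h}\Big)\ge\frac4\beta+\frac h2\ge\frac4\beta\Big(1+\frac1{8D^2}\Big)
\]
and
\[
|dz|^2=\frac{(1+h/8)^2}{(1+h/4)^2}+\frac{t^2(h')^2}{64(\cos t)^{4/n}}\le1-\frac h8+Ch^{3-4/n}\le1 .
\]
So the faces $z=\pm\pi/2$ are at distance at least $\pi$. The faces $y=\pm(D-D_0)$ are at distance at least
\[
C^{-1}\int h^{2/n}\,dy\ge C^{-1}\int_{D_0}^Dx^{-4/n}\,dx .
\]
The other $n-2$ distances can be made as large as we like. The last expression exceeds $\ell_2=\pi L$ for some $D\le Ce^{CL}$ if $n=4$, and for some $D\le CL^{n/(n-4)}$ if $n\ge5$. For this $D$ we have $\mathcal E_n(\ell)\ge1/(8D^2)$, which gives the lower bounds in (2) and (3).
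\end{proof}

\begin{thebibliography}{99}

\bibitem{Anghel} N.~Anghel. On the index of Callias-type operators. \emph{Geom. Funct. Anal.}, 3(5):431--438, 1993.

\bibitem{Bi} Y.~Bi. A note on the cube inequality. arXiv:2610.28390, 2026.

\bibitem{BZ} Y.~Bi and J.~Zhu. Positive scalar curvature obstructions via singular dimension descent. arXiv:2606.20528, 2026.

\bibitem{Cecchini} S.~Cecchini. A long neck principle for Riemannian spin manifolds with positive scalar curvature. \emph{Geom. Funct. Anal.}, 30(5):1183--1223, 2020.

\bibitem{CZ} S.~Cecchini and R.~Zeidler. Scalar and mean curvature comparison via the Dirac operator. arXiv:2103.06833, 2021.

\bibitem{GW} R.~E. Greene and H.~Wu. $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 12(1):47--84, 1979.

\bibitem{Metric} M.~Gromov. Metric inequalities with scalar curvature. \emph{Geom. Funct. Anal.}, 28(3):645--726, 2018.

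\bibitem{Four} M.~Gromov. Four lectures on scalar curvature. arXiv:1908.10612, 2019.

\bibitem{Product} M.~Gromov. Product inequalities for $\mathbb T^\rtimes$-stabilized scalar curvature. \emph{SIGMA}, 20:Paper No. 038, 2024.

\bibitem{GL} M.~Gromov and H.~B. Lawson, Jr. Positive scalar curvature and the Dirac operator on complete Riemannian manifolds. \emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 58:83--196, 1983.

\bibitem{HKKZ} S.~Hirsch, D.~Kazaras, M.~Khuri, and Y.~Zhang. Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem. arXiv:2301.08270, 2023.

\bibitem{Llarull} M.~Llarull. Sharp estimates and the Dirac operator. \emph{Math. Ann.}, 310(1):55--71, 1998.

\bibitem{SY} R.~Schoen and S.-T. Yau. On the structure of manifolds with positive scalar curvature. \emph{Manuscripta Math.}, 28:159--183, 1979.

\bibitem{WXY} J.~Wang, Z.~Xie, and G.~Yu. A proof of Gromov's cube inequality on scalar curvature. \emph{J. Differential Geom.}, 128(3):1285--1300, 2024.

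\bibitem{Xie} Z.~Xie. A quantitative relative index theorem and Gromov's conjectures on positive scalar curvature. arXiv:2103.14498, 2021.

\bibitem{Zeidler} R.~Zeidler. Width, largeness and index theory. \emph{SIGMA}, 16:Paper No. 127, 2020.

\end{thebibliography}
\end{document}
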